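# Optimal MPO Construction for Finite-Range Hamiltonians with Periodic Boundary Conditions: A Square-Root Law for the Bond Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix product operators (MPOs) in use for a spin ring with couplings of range $r$ have bond dimension at least linear in $r$. We construct an exact periodic MPO of bond dimension $\sqrt{8r}+O(1)$, for arbitrary site-dependent couplings and independently of the system size. We prove that on long rings the minimum is $1+\lceil\sqrt{8(r-1)}\,\rceil$ or one more, and that the smaller value is attained for infinitely many ring sizes. If an arbitrarily small error is allowed, the minimum for a translation-invariant MPO is exactly the least $D$ with $D(D-1)\ge 2r+2$. The closed loop is essential: for generic couplings on a long ring, open MPOs in every site order and all binary tree operators need bond dimension $2r+2$.

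## I. Introduction

Rydberg arrays and trapped ions realize spin models whose interactions extend over many lattice sites [1,2]. Their dynamics is commonly simulated with matrix product states (MPS) [3], for example through the time-dependent variational principle (TDVP) [4]. The Hamiltonian enters these methods as an MPO, whose size is measured by its bond dimension $D$.

On an open chain with one type of coupling of range $r$, the automaton construction gives $D=r+2$ [5,6]. Fröwis, Nebendahl and Dür proved such constructions optimal by computing operator Schmidt ranks [6]. For periodic boundary conditions, Wang and Xiong recently gave an explicit open MPO with $D=(r^2+3r+4)/2$ and used it in TDVP [7]. Known methods reduce this to a linear function. General compression and rank-based constructions [8,9] give an open MPO with $D=2r+2$. Closing the automaton with a trace, as in periodic MPS algorithms [10,11], gives $D=r+2$ when extended to range $r$. This is the smallest previous value that we know.

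For an MPO closed with a trace, however, Schmidt ranks do not determine the optimum. An arc of the ring is separated from the rest by two bonds, so the rank only bounds $D^2$. Special tensors, such as the matrix multiplication tensor, realize the full quadratic saving [12], but standard rounding can fail to find a minimal ring representation [13]. Moreover, limits of ring networks can require a larger bond dimension than the networks themselves [14,15], so exact and approximate representations are separate problems.

Here we solve both problems for the Hamiltonians of Ref. [7]. Define

$$
D_r=1+\left\lceil\sqrt{8(r-1)}\,\right\rceil,\qquad
\underline D_r=\left\lceil\frac{1+\sqrt{8r+9}}{2}\right\rceil . \tag{1}
$$

The optimal exact periodic MPO on a long ring has bond dimension $D_r$ or $D_r+1$ (Theorems 1 and 4). The optimal translation-invariant MPO of arbitrary accuracy has bond dimension $\underline D_r$ (Theorems 2 and 5). No reordering of the sites and no binary tree improves on $2r+2$ (Theorem 3). Table I compares these values.

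Section II gives the constructions. Section III proves the lower bounds and discusses computational cost. Section IV concludes.

**Table I.** Bond dimensions for a ring with interaction range $r$. The row $D_r$ assumes that $\lfloor D_r/4\rfloor$ divides the number of sites; otherwise at most one channel is added.

| Representation | $D$ | $r=3$ | $7$ | $10$ | $20$ | $100$ |
|---|---|---|---|---|---|---|
| Open, Ref. [7] | $(r^2+3r+4)/2$ | 11 | 37 | 67 | 232 | 5152 |
| Open, compressed | $2r+2$ | 8 | 16 | 22 | 42 | 202 |
| Periodic, standard | $r+2$ | 5 | 9 | 12 | 22 | 102 |
| Periodic, exact (this work) | $D_r$ | 5 | 8 | 10 | 14 | 30 |
| Uniform, arbitrary accuracy (this work) | $\underline D_r$ | 4 | 5 | 6 | 7 | 15 |

## II. Matrix Product Operator Representation

### A. Open Boundary MPO Construction

We consider $N$ spins $1/2$ with

$$
H=\sum_{i=1}^N B_i+\sum_{i=1}^N\sum_{d=1}^r V_{i,i+d}\,n_in_{i+d},\qquad r\ge2,\quad N\ge 2r+1. \tag{2}
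$$

Site indices are taken modulo $N$, $n=|1\rangle\langle1|$, and $B_i$ is any operator on site $i$. We regard $V$ as a symmetric $N\times N$ matrix that vanishes on the diagonal and at ring distances above $r$. We say that $H$ has *range exactly $r$* if $V_{i,i+r}\ne0$ for all $i$. The model of Ref. [7] has $V_{i,i+d}=V_d$ and $B=\frac\Omega2\sigma^x-\delta n$.

A *periodic MPO* is an expression

$$
H=\operatorname{tr}\left(W^{[1]}W^{[2]}\cdots W^{[N]}\right), \tag{3}
$$

where $W^{[i]}$ is a matrix of operators on site $i$ and the trace is over the matrix index. Bond $x$ joins sites $x$ and $x+1$. Its index values are called *channels*, and $D$ is the largest number of channels on any bond. The MPO is *open* if bond $N$ has one channel, and *uniform* if all $W^{[i]}$ are equal. We specify a tensor by listing its nonzero entries as transitions between channels. Equation (3) is then a sum over closed paths.

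We first recall how to reach $2r+2$ with an open MPO. Paths start in a waiting channel $w$ and end in a finished channel $f$. Site $i$ has a channel $c_i$ on each bond $x$ for which some $j$ satisfies $i\le x<j\le N$ and $V_{ij}\neq0$. At site $j$, every channel that continues is propagated by the identity $I$. The other transitions are

$$
w\to f:\ B_j,\qquad w\to c_j:\ n,\qquad c_i\to f:\ V_{ij}n .
$$

Each term of Eq. (2) comes from one path. If $c_i$ is present on bond $x$, then either $x-r<i\le x$ or $i\le r$. Hence $D\le 2r+2$.

### B. Periodic Boundary MPO Construction

The channel $c_i$ records where an interaction began. On a ring, this information can be divided between the two arcs that join the interacting sites. We group the sites into blocks. The short arc will carry the block of the first site, and the long arc will carry its position within that block.

Partition $1,\dots,N$ into intervals $b=[s_b,t_b]$ of at most $k\le r$ sites. Let $b(i)$ be the block of site $i$, and let $a(i)\in\{1,\dots,k\}$ be its position in the block. Every bond has waiting channels $w_1,\dots,w_k$ and finished channels $f_1,\dots,f_k$. Each block has one carrier channel $c_b$, present on the bonds $s_b,\dots,t_b+r-1$ modulo $N$. These are fewer than $N$ bonds.

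At each site $i$ we include

$$
w_a\to w_a:\ I,\qquad f_a\to f_a:\ I,\qquad w_1\to f_1:\ B_i,\qquad w_{a(i)}\to c_{b(i)}:\ n. \tag{4}
$$

For each block $b$ and each integer $j$ with $s_b<j\le t_b+r$, we include the following transitions at site $j$ modulo $N$. If $j<t_b+r$, the carrier continues by $c_b\to c_b: I$. For every $i\in b$ with $1\le j-i\le r$, it can terminate by

$$
\begin{cases}
c_b\to f_{a(i)}:\ V_{ij}\,n, & j\le N,\\
c_b\to w_{a(i)}:\ V_{ij}\,n, & j>N.
\end{cases} \tag{5}
$$

Finally, multiply $W^{[N]}$ on the right by a scalar matrix $Q$. Its only nonzero entries equal $1$ and are $f_a\to w_a$ and $c_b\to c_b$.

To check that the trace equals $H$, we list the closed paths. Because of $Q$, such a path enters site $1$ in a waiting channel or in a carrier. A path that reaches a finished channel stays there until it meets $Q$.

Suppose first that the path starts in $w_a$. To close, it must reach $f_a$. If it does so directly, then $a=1$ and it produces a term $B_i$. Otherwise it enters a carrier $c_b$ at the site $i\in b$ with $a(i)=a$. It then leaves at some $j\le N$ for a channel $f_{a(i')}$, where $i'\in b$. Closure requires $a(i')=a$, so $i'=i$. These paths produce each term $V_{ij}n_in_j$ with $i<j\le\min(i+r,N)$ exactly once.

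Suppose next that the path starts in $c_b$. This carrier is absent on some bond, so the path leaves it, at some $j>N$, for a channel $w_{a(i)}$ with $i\in b$. To close, it must avoid all finished channels. It can therefore enter only one further carrier, and must remain in it up to $Q$. That carrier has to be $c_b$, which can be entered from $w_{a(i)}$ only at site $i$. Since $j-N<i$, this path exists. It produces the term $V_{ij}n_in_j$ that crosses the boundary, again exactly once. There are no other closed paths, so Eq. (3) holds.

It remains to count channels. The carrier $c_b$ is present on bond $x$ precisely when $b$ meets the $r$ sites $x-r+1,\dots,x$. If all blocks have $k$ sites, these $r$ sites meet at most $1+\lceil (r-1)/k\rceil$ blocks. Thus

$$
D\le 2k+1+\left\lceil\frac{r-1}{k}\right\rceil . \tag{6}
$$

The choice $k=1$ recovers the standard value $r+2$. Optimizing $k$ gives our main construction.

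**Theorem 1.** *The Hamiltonian (2) has an exact periodic MPO with $D\le D_r+1$. If $\lfloor D_r/4\rfloor$ divides $N$, it has one with $D\le D_r$. If $N\ge D_{r+1}^3$, it has one with $D\le D_{r+1}$.*

*Proof.* For an integer $m\ge1$, put $\sigma=\lceil\sqrt{8m}\,\rceil$, $k=\lfloor(\sigma+1)/4\rfloor$ and $p=\sigma-2k$. Then $1\le k\le m$ and $|\sigma-4k|\le2$. Hence $8kp=\sigma^2-(\sigma-4k)^2\ge 8m-4$, and by integrality

$$
2k+p=\left\lceil\sqrt{8m}\,\right\rceil,\qquad kp\ge m. \tag{7}
$$

Take $m=r-1$, so that $k=\lfloor D_r/4\rfloor$. If $k$ divides $N$, Eq. (6) gives $D\le D_r$. Otherwise use one shorter block. After one of its two boundaries is ignored, all block boundaries are at least $k$ apart. The count therefore increases by at most one.

For the last claim take $m=r$, so that $N\ge pk^2$. Use $\lceil N/k\rceil\ge pk$ blocks, of which at most $k-1$ have size $k-1$ and the rest have size $k$. Space the short blocks so that any $p$ cyclically consecutive blocks include at most one of them. Such $p$ blocks contain at least $kp-1\ge r-1$ sites. An arc of $r$ sites therefore cannot meet $p+2$ blocks, and $D\le 2k+p+1=D_{r+1}$. ∎

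The first improvement over $r+2$ occurs at $r=7$, with $k=2$ and $D=8$ for even $N$. Order the channels as $w_1,w_2$, then the four carriers from newest to oldest, then $f_1,f_2$. With $v_d=V_{j-d,j}\,n$, the tensors for $7<j<N$ are

$$
W^{[j\ \mathrm{odd}]}=\begin{pmatrix}
I&0&n&0&0&0&B_j&0\\
0&I&0&0&0&0&0&0\\
0&0&0&I&0&0&v_2&v_1\\
0&0&0&0&I&0&v_4&v_3\\
0&0&0&0&0&I&v_6&v_5\\
0&0&0&0&0&0&0&v_7\\
0&0&0&0&0&0&I&0\\
0&0&0&0&0&0&0&I
\end{pmatrix},
$$

$$
W^{[j\ \mathrm{even}]}=\begin{pmatrix}
I&0&0&0&0&0&B_j&0\\
0&I&n&0&0&0&0&0\\
0&0&I&0&0&0&v_1&0\\
0&0&0&I&0&0&v_3&v_2\\
0&0&0&0&I&0&v_5&v_4\\
0&0&0&0&0&I&v_7&v_6\\
0&0&0&0&0&0&I&0\\
0&0&0&0&0&0&0&I
\end{pmatrix}.
$$

The couplings appear directly as entries, and no cancellation between paths is involved.

### C. Long-Range Interactions MPO

Theorem 1 includes arbitrary all-to-all couplings on a ring of odd size $N=2r+1$. It gives $D\le2+\lceil2\sqrt{N-3}\,\rceil$, compared with $\lfloor N/2\rfloor+2$ for open MPOs [6].

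The same idea applies to exponential fits of long-range couplings [6,16]. Drop the restriction on the range, and suppose that $V_{ij}=\sum_{l=1}^m x_{il}y_{jl}$ for $1\le i<j\le N$. Choose $k,p$ as in Eq. (7). Arrange the $x_{il}$ in a $k\times p$ matrix $L_i$ and the $y_{jl}$ in a $p\times k$ matrix $R_j$, padding with zeros, so that $V_{ij}=\operatorname{tr}(L_iR_j)$. Set

$$
W^{[i]}=\begin{pmatrix}I_k&L_i\,n&e_1e_1^{T}B_i\\0&I_p&R_i\,n\\0&0&I_k\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&0\\0&0&0\\I_k&0&0\end{pmatrix}.
$$

Then $\operatorname{tr}(W^{[1]}\cdots W^{[N]}Q)=\sum_iB_i+\sum_{i<j}V_{ij}n_in_j$, with $D=\lceil\sqrt{8m}\,\rceil$. In particular, let the coupling at separation $d$ be $u(d)+u(N-d)$, where $u$ is a sum of $J$ exponentials. Then $m=2J$, and $D=\lceil4\sqrt J\,\rceil$ suffices.

### D. Translation-Invariant MPO Construction

Now let $B_i=B$ and $V_{i,i+d}=V_d$ in Eq. (2), and put $V_d=0$ for $d>r$. For $i<j$, the coefficient of $n_in_j$ is $V_d+V_{N-d}$ with $d=j-i$. We seek uniform MPOs of a fixed bond dimension that converge to $H$. This is the border bond dimension problem of Ref. [14]. Our construction extends the cancellation used there for the W state.

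Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_D)$ be invertible with $\operatorname{tr}\Lambda^N=0$, and let $G$ be a $D\times D$ matrix with zero diagonal. For $\eta>0$ define

$$
W=\eta^{-2/N}\Lambda\left(I+\eta\,G\,n+\frac{\eta^2}{D}\Lambda^{-N}B\right). \tag{8}
$$

In the trace over $N$ sites, the terms of order $\eta^{-2}$ and $\eta^{-1}$ vanish. What remains is

$$
\sum_iB_i+\sum_{i<j}U(j-i)\,n_in_j+O(\eta),
$$

where

$$
U(d)=\operatorname{tr}\left(\Lambda^{N-d}G\Lambda^dG\right)=\sum_{a<b}g_{ab}\left(\mu_{ab}^{\,d}+\mu_{ab}^{\,N-d}\right). \tag{9}
$$

Here $\mu_{ab}=\lambda_b/\lambda_a$, and the numbers $g_{ab}=\lambda_a^NG_{ab}G_{ba}$ can be chosen freely. Each *pair* of channels thus supplies one exponential.

**Theorem 2.** *If $D(D-1)\ge2r+2$, that is, if $D\ge\underline D_r$, then a translation-invariant $H$ is a limit in operator norm of uniform MPOs of bond dimension $D$.*

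*Proof.* For $0<t<1$ take

$$
\lambda_a=t^{2^a}\quad(2\le a\le D),\qquad \lambda_1=e^{i\pi/N}\Big(\sum_{a\ge2}\lambda_a^N\Big)^{1/N}.
$$

Then $\operatorname{tr}\Lambda^N=0$. For $2\le a<b$, the ratios $\mu_{ab}=t^{2^b-2^a}$ are positive and distinct. For $b\ge3$, the ratios $\mu_{1b}$ are nonreal and have distinct moduli. This gives $\binom D2-1\ge r$ distinct nonzero ratios, all of modulus at most $t$.

Select $r$ of them, $\mu_1,\dots,\mu_r$, and set the other coefficients in Eq. (9) to zero. By solving a Vandermonde system, choose $u(d)=\sum_l g_l\mu_l^d$ with $u(d)=V_d$ for $1\le d\le r$. The sequence $u$ obeys the recurrence with characteristic polynomial $\prod_l(z-\mu_l)$. The moduli of its nonleading coefficients sum to at most $\theta=(1+t)^r-1$.

If $\theta\le1$, induction gives $|u(d)|\le\theta V_{\max}$ for all $d>r$, where $V_{\max}=\max_d|V_d|$. Since $U(d)=u(d)+u(N-d)$, the error in operator norm is at most $N^2\theta V_{\max}+O(\eta)$. Choose $t$ small, and then $\eta$ small. ∎

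## III. Optimality and Analysis

We use two linear functionals on single-site operators,

$$
\phi(X)=\langle0|X|0\rangle,\qquad \psi(X)=\langle1|X|1\rangle-\langle0|X|0\rangle .
$$

For a set $S$ of sites, let $h(S)$ be the number obtained from $H$ by applying $\psi$ on $S$ and $\phi$ elsewhere. Since $\psi(I)=0$ and $\phi(I)=\psi(n)=1$,

$$
h(\{i,j\})=V_{ij},\qquad h(S)=0\quad\text{for }|S|\ge3. \tag{10}
$$

### A. Networks without a loop

The operator Schmidt rank of $H$ across $(S,S^c)$ is the least number of product operators across this cut that sum to $H$. Its relation to the rank of the block $V[S,S^c]$ is standard [6,9]. We need a bound that also holds when $S$ is not an arc.

**Lemma 1.** *Let $H$ have range exactly $r$. If $S$ and $S^c$ each contain $2r$ consecutive sites, the Schmidt rank across $(S,S^c)$ is at least $2r+2$.*

*Proof.* Shift the labels cyclically so that $S\subseteq[r+1,N-r]$. Let $S_0\subseteq S$ be an interval of $2r$ sites, and let $\rho=\operatorname{rank}V[S,S^c]$. For a vector $y$ supported on $S$, the equations $(Vy)_j=0$ for $j\notin S_0$ impose at most $|S|-2r+\rho$ independent conditions.

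If $\rho<2r$, there is a nonzero solution. Let $i_-\le i_+$ be the endpoints of its support. At each of $j=i_--r$ and $j=i_++r$, the sum $(Vy)_j$ has exactly one nonzero term. Both sites must then lie in $S_0$, although their labels differ by at least $2r$. This is impossible, so $\rho\ge2r$.

The Schmidt rank is at least the rank of the matrix $[h(X\cup Y)]$ with $X\subseteq S$ and $Y\subseteq S^c$. Choose coupled pairs $X_0\subseteq S$ and $Y_0\subseteq S^c$. Keep the rows indexed by $X_0$, the single sites and $\emptyset$, and the columns indexed by $\emptyset$, the single sites and $Y_0$. By Eq. (10), this submatrix is

$$
\begin{pmatrix}h(X_0)&0&0\\ *&V[S,S^c]&0\\ *&*&h(Y_0)\end{pmatrix}.
$$

Its rank is $\rho+2$. ∎

A *binary tree operator* is a tensor network on a tree of maximum degree three whose leaves are the sites.

**Theorem 3.** *Let $H$ have range exactly $r$, with $V_{i,i+1}\ne0$ for all $i$, and let $N>3(2r+1)(4r+1)$. Every open MPO for $H$ in any site order, and every binary tree operator for $H$, has $D\ge2r+2$. The same holds for all operators sufficiently close to $H$.*

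*Proof.* Each such network has a bond with at least $N/3$ sites on either side. Let $(S,S^c)$ be the corresponding partition, and suppose that its Schmidt rank is at most $2r+1$.

Call a bond of the physical ring a *wall* if it joins $S$ to $S^c$. Choose a maximal family of walls at mutual distance at least $r+2$. Their endpoints give a nonsingular diagonal submatrix of $V[S,S^c]$, so the family has at most $2r+1$ members.

For each chosen wall $x$, remove the $2r+2$ sites $x-r,\dots,x+r+1$. By maximality, every wall loses an endpoint. The remaining sites form at most $2r+1$ arcs, each contained in $S$ or in $S^c$. A side without $2r$ consecutive sites would therefore have at most

$$
(2r+1)(2r+2)+(2r+1)(2r-1)<N/3
$$

sites. Thus Lemma 1 applies and gives a contradiction.

The last claim follows because there are finitely many partitions, and a sufficiently small perturbation cannot lower a rank. ∎

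Some condition on the shorter couplings is necessary. If only the couplings at distance $r$ are nonzero, the sites can be reordered into nearest-neighbor rings.

### B. Exact periodic MPOs

For $N\ge4r$, apply Lemma 1 to half of the ring. Every periodic MPO for a Hamiltonian of range exactly $r$, or for a sufficiently accurate approximation to it, satisfies

$$
D^2\ge2r+2. \tag{11}
$$

This already shows that Theorem 1 is asymptotically optimal within a factor of two. We now remove that factor.

**Theorem 4.** *Let $H$ have range exactly $r$, and let $N\ge r(4D_r^2)^{D_r}$. Every exact periodic MPO for $H$, with arbitrary complex site-dependent tensors, has $D\ge D_r$.*

*Proof.* Suppose otherwise, and pad all tensors with zeros to size $D=D_r-1$. Applying the functionals entrywise gives scalar matrices $A_i=\phi(W^{[i]})$ and $C_i=\psi(W^{[i]})$. Then $h(S)$ is the trace of the ordered product with $C_i$ on $S$ and $A_i$ elsewhere. Matrices act on row vectors.

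*Step 1: separating persistent and short-lived channels.* Let $\kappa(\ell)$ be the largest rank of a product of $\ell$ consecutive matrices $A_i$. This is a nonincreasing function with values in $\{0,\dots,D\}$. Put $m=4D^2+6\le4D_r^2$, so that $rm^{D+1}\le N$. Among the $D+2$ lengths $r,rm,\dots,rm^{D+1}$, two consecutive ones give the same value. Thus $\kappa(\ell)=\kappa(m\ell)=K$ for some $\ell\ge r$.

Relabel cyclically so that $A_1\cdots A_L$ has rank $K$, where $L=m\ell$. Every product over at least $\ell$ consecutive sites of $[1,L]$ then has rank exactly $K$. Choose a complement $E_0$ to $\ker(A_1\cdots A_L)$. For $0\le x\le L-\ell$, define

$$
E_x=E_0A_1\cdots A_x,\qquad Z_x=\ker(A_{x+1}\cdots A_L).
$$

These spaces have dimensions $K$ and $q=D-K$, and they intersect trivially. The matrix $A_x$ maps $E_{x-1}$ isomorphically onto $E_x$, and maps $Z_{x-1}$ into $Z_x$. After a change of basis on each bond,

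$$
A_i=\begin{pmatrix}I_K&0\\0&A_i'\end{pmatrix},\qquad
C_i=\begin{pmatrix}C_i^{11}&C_i^{12}\\C_i^{21}&C_i^{22}\end{pmatrix},\qquad 1\le i\le L-\ell. \tag{12}
$$

By the rank condition, any product of $\ell$ consecutive matrices $A_i'$ is zero.

Divide $[1,L-\ell]$ into $g=D^2+1$ cells of $3\ell$ sites, with a buffer of $\ell$ sites before the first cell and after each cell. The product of the $A_i$ over a buffer is $I_K\oplus0$.

For a subset $S$ of cell $s$, let $M_s(S)$ be the upper left $K\times K$ block of the product over that cell, with $C_i$ on $S$ and $A_i$ elsewhere. In particular, $M_s(\emptyset)=I_K$. Let $T$ be the upper left block of $A_{L-\ell+1}\cdots A_N$. For subsets $S_s$ of the cells,

$$
h(S_1\cup\dots\cup S_g)=\operatorname{tr}\left[T\,M_1(S_1)\cdots M_g(S_g)\right]. \tag{13}
$$

By Eq. (10), this is zero whenever two of the sets are nonempty.

*Step 2: an algebra whose products do not contribute.* Let $\mathcal P_s$ be the span of all products $M_1(S_1)\cdots M_s(S_s)$ in which at least one set is nonempty, and put $\mathcal P_0=0$. These spaces are nested and have dimension at most $K^2<g$. Hence $\mathcal P_s=\mathcal P_{s-1}=:\mathcal P$ for some $s$. Fix this cell, and let $\mathcal M$ be the span of the $M_s(S)$ with $S\ne\emptyset$. Then

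$$
\mathcal M\subseteq\mathcal P,\qquad \mathcal P\mathcal M\subseteq\mathcal P,\qquad \operatorname{tr}(T\,\mathcal P\mathcal M)=0 .
$$

The first two relations follow from $\mathcal P_s=\mathcal P_{s-1}$, and the third from Eq. (13).

Let $\mathcal A$ be the span of all products of one or more elements of $\mathcal M$. By induction, $\mathcal A\subseteq\mathcal P$. A product of two elements of $\mathcal A$ lies in the span of $\mathcal A\mathcal M$, so

$$
\operatorname{tr}(TXY)=0\qquad\text{for all }X,Y\in\mathcal A. \tag{14}
$$

For sites $i<j$ of the cell, Eq. (12) gives

$$
F_{ij}:=C_i^{12}A'_{i+1}\cdots A'_{j-1}C_j^{21}=M_s(\{i,j\})-M_s(\{i\})M_s(\{j\})\in\mathcal A .
$$

By Eqs. (13) and (14), $V_{ij}=\operatorname{tr}(TF_{ij})$. The cell contains a coupled pair, so $K,q\ge1$.

*Step 3: removing the non-nilpotent part.* We use the classical principal idempotent of a finite-dimensional algebra. Choose $e=e^2\in\mathcal A$ of maximal rank, allowing $e=0$. For $X\in\mathcal A$, put

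$$
\hat X=(I_K-e)X(I_K-e)=X-eX-Xe+eXe\in\mathcal A.
$$

This matrix is nilpotent. Otherwise, the spectral projector $e'$ for its nonzero eigenvalues would be nonzero and a polynomial in $\hat X$ without constant term. We would have $e'\in\mathcal A$ and $ee'=e'e=0$, so $e+e'$ would be an idempotent of larger rank.

Equation (14) also gives $\operatorname{tr}(T\hat X)=\operatorname{tr}(TX)$. Therefore

$$
\operatorname{tr}(T\hat F_{ij})=V_{ij},\qquad \operatorname{tr}\hat F_{ij}=0. \tag{15}
$$

*Step 4: counting dimensions.* The product of the $A_i'$ over the middle $\ell$ sites of the cell is zero. One of these matrices, $A_x'$, is therefore singular and factors through a space of dimension $q-1$. For $x-r<i<x<j<x+r$, we can consequently write

$$
\hat F_{ij}=X_iY_j,\qquad X_i\in\mathbb C^{K\times(q-1)},\quad Y_j\in\mathbb C^{(q-1)\times K},
$$

where $X_i$ depends only on $i$ and $Y_j$ only on $j$.

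On these indices, $V_{ij}=\operatorname{tr}(TX_iY_j)$ is a triangular matrix of order $r-1$ with nonzero diagonal entries $V_{i,i+r}$. Thus the $X_i$ are linearly independent, and so are the $Y_j$. By Eq. (15), their spans are orthogonal under the nondegenerate pairing $(X,Y)\mapsto\operatorname{tr}(XY)$. Hence

$$
2(r-1)\le K(q-1)\le\frac{(D-1)^2}{4}.
$$

This gives $D\ge D_r$, a contradiction. ∎

Under the hypotheses of Theorem 4, the minimal bond dimension therefore satisfies

$$
1+\left\lceil\sqrt{8(r-1)}\,\right\rceil\le D_{\min}\le1+\left\lceil\sqrt{8r}\,\right\rceil . \tag{16}
$$

The two sides differ by at most one, and they agree for all but $O(\sqrt R)$ of the ranges $r\le R$. For every $r$, the lower value is attained when $\lfloor D_r/4\rfloor$ divides $N$. For $2\le r\le6$ we have $D_r=r+2$, so the standard periodic MPO is optimal on long rings at these ranges.

### C. Periodic MPOs of arbitrary accuracy

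**Theorem 5.** *Let $H$ be translation invariant, with $V_r\ne0$ and $N\ge4r+2$. Assume that $\sum_dV_d\ne0$ or that $B$ is not a multiple of $I$. If $H$ is a limit of uniform MPOs of bond dimension $D$, then $D\ge\underline D_r$. If site-dependent tensors are allowed, then $D\ge\underline D_r-1$.*

*Proof.* The second claim follows from Eq. (11), which gives $(D+1)D\ge2r+2$.

For the first claim, we may pad the tensors so that $D\ge2$. Suppose that $P=\binom D2\le r$, and that uniform MPOs with tensors $W_\nu$ converge to $H$. Let $\phi_z=\phi+z\xi$, where $\xi$ is a functional with $\xi(I)=0$. Applying $\phi_z$ on every site of $H$ gives

$$
F(z)=N\Big[\phi_z(B)+\phi_z(n)^2\sum_dV_d\Big].
$$

Take $\xi=\psi$ if $\sum_dV_d\ne0$, and otherwise choose $\xi$ with $\xi(B)=1$. In both cases $F$ is a nonconstant polynomial, so it has a complex zero. The polynomials $\operatorname{tr}[\phi_z(W_\nu)^N]$ converge to $F$ locally uniformly. By Hurwitz's theorem, for large $\nu$ they have zeros $z_\nu$ that form a bounded sequence.

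Put $A_\nu=\phi_{z_\nu}(W_\nu)$ and $C_\nu=\psi(W_\nu)$. Then $\operatorname{tr}A_\nu^N=0$. Applying $\psi$ on two sites and $\phi_{z_\nu}$ elsewhere gives

$$
U_\nu(d):=\operatorname{tr}\left(C_\nu A_\nu^{d-1}C_\nu A_\nu^{N-d-1}\right)\longrightarrow U_\infty(d):=V_d+V_{N-d} \tag{17}
$$

for $1\le d\le N-1$.

Order the eigenvalues of $A_\nu$ by decreasing modulus. We can perturb $A_\nu$, while preserving Eq. (17), so that they are distinct and nonzero and satisfy $|\lambda_2/\lambda_1|>1/D$. If $A_\nu$ is not nilpotent, this strict inequality already follows from $|\lambda_1|^N\le(D-1)|\lambda_2|^N$, and it survives a small perturbation. If $A_\nu$ is nilpotent, triangularize it and add small distinct diagonal entries of equal modulus.

In the eigenbasis, $U_\nu(d)$ is a linear combination of $1$, $\mu_{ab}^{\,d}$ and $\mu_{ab}^{-d}$, where $\mu_{ab}=\lambda_b/\lambda_a$ for $a<b$. It therefore obeys the linear recurrence with characteristic polynomial

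$$
p_\nu(y)=(y-1)\prod_{a<b}(y-\mu_{ab})(1-\mu_{ab}y).
$$

All ratios lie in the closed unit disk, so we pass to a subsequence on which they converge. The limiting polynomial $\sum_l\gamma_ly^l$ has degree at most $2P+1$. Its order of vanishing $s$ at $y=0$ equals the number of ratios that tend to zero. Since $|\mu_{12}|>1/D$, we have $s\le P-1\le r-1$.

Take the limit of the recurrence that starts at $d=r-s\ge1$. All its arguments are at most $r+2P+1\le3r+1<N-r$, and it reads

$$
\gamma_sU_\infty(r)+\sum_{l>s}\gamma_l\,U_\infty(r-s+l)=0 .
$$

Every term of the sum vanishes, because $U_\infty(d)=0$ for $r<d<N-r$. Hence $\gamma_sV_r=0$, a contradiction. Thus $P\ge r+1$. ∎

Since $D_r/\underline D_r\to2$, an exact representation on a long ring asymptotically needs twice the bond dimension of an arbitrarily accurate one. For $r=3$, the case simulated in Ref. [7], the two optima are $5$ and $4$.

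### D. Computational cost

The effective Hamiltonians of TDVP depend only on the MPS and on the operator $H$ [4]. All the exact MPOs above therefore give the same TDVP equations. A trace in the MPO does not affect the canonical form of an open MPS, and time-dependent fields change only the entries $B_i$.

For an open MPS of bond dimension $\chi$, the MPO of Sec. II A has $O(r)$ channels and $O(r)$ nonzero entries per site. One application of the effective Hamiltonian costs $O(r\chi^3)$, compared with $O(r^2\chi^3)$ for the MPO of Ref. [7]. With a periodic MPO, the environments carry two operator indices, so we claim no further speedup of these sweeps.

The square-root saving appears directly when $H$ is applied to a periodic MPS, as in a Krylov or Runge–Kutta step. The resulting state has an exact representation of bond dimension at most $(D_r+1)\chi$, in place of $(r+2)\chi$. The uniform tensors of Theorem 2 are smaller still, but they rely on cancellations that grow as the error decreases.

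## IV. Conclusion

A spin ring with couplings of range $r$ has an exact periodic MPO of bond dimension $\sqrt{8r}+O(1)$. The construction sends part of the address of each interaction along each arc of the ring. On long rings it is optimal to within one channel, and for every $r$ it is exactly optimal for infinitely many ring sizes. Allowing an arbitrarily small error lowers the optimum for translation-invariant models to $\sqrt{2r}+O(1)$, with an exact formula for uniform tensors. Open MPOs and binary trees generically remain at $2r+2$.

The ring size required in Theorem 4 is large, and we have not optimized it. For shorter rings with $N\ge4r$, our results place the exact optimum between $\sqrt{2r+2}$ and $D_r+1$.

## References

[1] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020).

[2] C. Monroe *et al.*, Rev. Mod. Phys. **93**, 025001 (2021).

[3] U. Schollwöck, Ann. Phys. **326**, 96 (2011).

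[4] J. Haegeman, C. Lubich, I. Oseledets, B. Vandereycken, and F. Verstraete, Phys. Rev. B **94**, 165116 (2016).

[5] G. M. Crosswhite and D. Bacon, Phys. Rev. A **78**, 012356 (2008).

[6] F. Fröwis, V. Nebendahl, and W. Dür, *Tensor operators: constructions and applications for long-range interaction systems*, Phys. Rev. A **81**, 062337 (2010).

[7] X. Wang and B. Xiong, *Efficient MPO construction for long-range Hamiltonians with periodic boundary conditions: Application to many-body dynamics*, arXiv:2609.21290.

[8] C. Hubig, I. P. McCulloch, and U. Schollwöck, Phys. Rev. B **95**, 035129 (2017).

[9] G. Ceruti, D. Kressner, and D. Sulz, *Low-rank tree tensor network operators for long-range pairwise interactions*, arXiv:2405.09952.

[10] M. Weyrauch and M. V. Rakov, *Efficient MPS algorithm for periodic boundary conditions and applications*, arXiv:1303.1333.

[11] M. Jeannin, A. Chessari, and J. von Delft, *Efficient optimization of tensor rings with low-rank environments*, arXiv:2610.10027, Appendix A.

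[12] K. Ye and L.-H. Lim, *Tensor network ranks*, arXiv:1801.02662.

[13] K. Batselier, *The trouble with tensor ring decompositions*, arXiv:1811.03813.

[14] M. Christandl, A. Lucia, P. Vrana, and A. H. Werner, *Tensor network representations from the geometry of entangled states*, arXiv:1809.08185.

[15] T. Barthel, J. Lu, and G. Friesecke, *On the closedness and geometry of tensor network state sets*, arXiv:2108.00031.

[16] B. Pirvu, V. Murg, J. I. Cirac, and F. Verstraete, *Matrix product operator representations*, New J. Phys. **12**, 025012 (2010).
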